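\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\act}{\curvearrowright}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Kida's theorem on stable actions of central extensions]{A short proof of Kida's theorem\\ on stable actions of central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A20}
\keywords{Measured equivalence relations, stability, central extensions, relative property (T)}

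\begin{abstract}
Let $C$ be a central subgroup of a countable group $G$.
Kida proved that $G$ is stable in the sense of Jones and Schmidt whenever property (T) fails for the pair $(G, C)$, and that otherwise stability passes from $G$ to $G/C$.
We give a short, self-contained proof of both assertions.
The point is that the usual criterion for stability of a group remains true after one of its hypotheses is deleted.
We prove the stronger criterion by a Baire category argument, using neither the Jones-Schmidt theorem nor measured groupoids.
\end{abstract}

\maketitle


\section{Introduction}

A \textit{p.m.p.}\ action of a countable group is an action on a standard probability space that preserves the measure.
Write $\calr_0$ for the ergodic hyperfinite equivalence relation of type ${\rm II}_1$.
A countable group is \textit{stable} if it has a free ergodic p.m.p.\ action whose orbit equivalence relation $\calr$ is isomorphic to $\calr \times \calr_0$.
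Stable groups are inner amenable, by Jones-Schmidt \cite[Proposition 4.1]{js}, but the converse already fails among groups with infinite center (\cite{kida-inn}).
For such groups, Kida related stability to relative property (T) as follows.

\begin{thm}[{\cite[Theorem 1.1]{kida}}]\label{thm-main}
Let $G$ be a countable group, let $C$ be a central subgroup of $G$, and put $\Gamma =G/C$.
\begin{enumerate}
\item If property (T) fails for the pair $(G, C)$, then $G$ is stable.
\item If property (T) holds for the pair $(G, C)$, then stability of $G$ implies stability of $\Gamma$.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of this theorem.
Let $G\act (X, \mu)$ be a p.m.p.\ action.
Given a measurable map $U\colon X\to G$, we write $U^0x=U(x)x$.
A \textit{weak stability sequence} for the action consists of measurable maps $U_n\colon X\to G$ and measurable sets $A_n\subset X$ such that each $U_n^0$ is an automorphism of $(X, \mu)$ and, as $n\to \infty$,
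\begin{enumerate}
\item[(a)] $\mu(\{ \, x\in X\mid U_n(gx)\neq gU_n(x)g^{-1}\, \})\to 0$ for every $g\in G$;
\item[(b)] $\mu(gA_n\sd A_n)\to 0$ for every $g\in G$;
\item[(c)] $\mu(U_n^0A_n\sd A_n)$ does not tend to $0$.
\end{enumerate}

\begin{thm}\label{thm-crit}
A countable group is stable if and only if it has a p.m.p.\ action, not necessarily free or ergodic, that admits a weak stability sequence.
\end{thm}

Kida \cite[Theorem 1.4]{kida} proves the ``if'' part under the additional hypothesis
\begin{enumerate}
\item[(d)] $\mu(U_n^0B\sd B)\to 0$ for every measurable set $B\subset X$,
\end{enumerate}
building on the theorem of Jones-Schmidt for free ergodic actions (\cite[Theorem 3.4]{js}).
The later applications known to us retain this hypothesis (\cite{td}, \cite{kida-ce}, \cite{ktd}, \cite{li}); our terminology is adapted from that of \cite{td} and \cite{ktd}.
Condition (d) accounts for most of the length of the original proof of Theorem \ref{thm-main}.
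It can be lost on taking the product with a Bernoulli shift, so the actions at hand cannot be made free in that way, and the Jones-Schmidt theorem is instead extended to groupoids.
In assertion (i), it also calls for an inductive choice of irreducible representations and central elements.
Without (d), neither issue arises.

We can dispense with (d) because we do not try to decompose the orbit equivalence relation $\calr$ of the given action.
We rather let $G$ act on the space underlying $\calr \times \calr_0$ through the first factor, and show that a generic limit of conjugates of this action generates the whole of $\calr \times \calr_0$.
The model for this step is the one-sided form of Elliott's intertwining argument for C$^*$-algebras (\cite[Proposition 2.3.5 and Theorem 7.2.2]{rordam}), although no result on C$^*$-algebras is used.

The deduction of Theorem \ref{thm-main} from Theorem \ref{thm-crit} keeps two ideas of \cite{kida}.
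For assertion (i), we use the Gaussian construction of Connes-Weiss \cite{cw}.
For assertion (ii), we replace almost invariant vectors by $C$-invariant ones.
Here we work in $L^2$ and with involutions, which removes the need for Mazur maps and makes it easy to restore bijectivity.

\medskip

Section \ref{sec-pre} contains two standard lemmas, with proofs.
Theorem \ref{thm-crit} is proved in Section \ref{sec-stab}, and the two assertions of Theorem \ref{thm-main} in Sections \ref{sec-ext} and \ref{sec-quot}.
Beyond elementary measure theory and Hilbert space theory, we use only the ergodic decomposition, the existence of Gaussian processes with prescribed covariance, and the Baire category theorem.

\medskip

All sets and maps are measurable, and null sets are ignored.
We put $\N =\{ 1, 2, \ldots \}$ and write $\chi_A$ for the characteristic function of a set $A$.
A statement involving $n\in \N$ and a point $x$ of a probability space is said to hold \textit{for most $x$} if the measure of the set where it fails tends to $0$ as $n\to \infty$.


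\section{Preliminaries}\label{sec-pre}

\subsection{Relative property (T)}

Let $\sigma$ be a unitary representation of a countable group $G$.
A sequence of vectors $(\xi_n)_n$ is \textit{asymptotically invariant} if $\Vert \sigma(g)\xi_n-\xi_n\Vert \to 0$ for every $g\in G$.
For a subgroup $C$ of $G$, \textit{property (T)} of the pair $(G, C)$ means that every unitary representation of $G$ with an asymptotically invariant sequence of unit vectors has a non-zero $C$-invariant vector.

\begin{lem}\label{lem-t}
Let $C$ be a normal subgroup of $G$, let $(\xi_n)_n$ be an asymptotically invariant sequence of unit vectors for $\sigma$, and let $P$ be the orthogonal projection onto the space of $C$-invariant vectors.
\begin{enumerate}
\item If $P=0$, then for each $n$ there is $c_n\in C$ with $\re \langle \sigma(c_n)\xi_n, \xi_n\rangle \leq 1/2$.
\item If $(G, C)$ has property (T), then $\Vert \xi_n-P\xi_n\Vert \to 0$.
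\end{enumerate}
\end{lem}

\begin{proof}
If no such $c_n$ exists, then the closed convex hull of $\sigma(C)\xi_n$ does not contain $0$.
Its unique vector of least norm is $C$-invariant, so $P\neq 0$.
This proves (i).
By normality, $P$ commutes with $\sigma(G)$.
Thus $(\xi_n-P\xi_n)_n$ is asymptotically invariant in the subrepresentation $\ker P$, which has no non-zero $C$-invariant vector.
If it did not tend to $0$, normalizing a subsequence would contradict property (T).
\end{proof}

\subsection{Gaussian actions}

The following construction is that of \cite{cw}.

\begin{lem}\label{lem-gauss}
Let $(\xi_n)_n$ be a sequence of unit vectors for $\sigma$.
There are a p.m.p.\ action $G\act (X, \mu)$ and sets $A_n\subset X$ such that
\[\mu(gA_n\sd A_n)=\pi^{-1}\arccos (\re \langle \sigma(g)\xi_n, \xi_n\rangle)\quad \textrm{for all}\ g\in G\ \textrm{and}\ n\in \N.\]
\end{lem}

\begin{proof}
Let $\mu$ be the centered Gaussian measure on $X=\R^{G\times \N}$ under which the coordinates $x(g, n)$ and $x(h, m)$ have covariance $\re \langle \sigma(g)\xi_n, \sigma(h)\xi_m\rangle$.
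The shift $(gx)(h, n)=x(g^{-1}h, n)$ preserves these covariances, and hence $\mu$.
Put $A_n=\{ \, x\mid x(e, n)>0\, \}$, so that $gA_n=\{ \, x\mid x(g, n)>0\, \}$.
By rotation invariance of the standard Gaussian measure on $\R^2$, two jointly Gaussian standard variables with covariance $r$ have opposite signs with probability $\pi^{-1}\arccos r$.
\end{proof}


\section{Stable actions}\label{sec-stab}

\subsection{Notation and terminology}\label{subsec-not}

Equip $K=\prod_\N \Z /2\Z$ with its Haar probability measure.
Let $e_i\in K$ be the element whose only non-zero coordinate is the $i$-th, and let $H$ be the subgroup generated by all $e_i$.
We realize $\calr_0$ as the orbit equivalence relation of the ergodic action $H\act K$ by translation.
Interleaving coordinates gives $\calr_0\times \calr_0\cong \calr_0$.

Let $G\act (X, \mu)$ be a free ergodic p.m.p.\ action with orbit equivalence relation $\calr$.
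Put $Y=X\times K$, with the product measure $\nu$, and put $\cals =\calr \times \calr_0$.
This is the orbit equivalence relation of the ergodic action $G\times H\act (Y, \nu)$.
Its \textit{full group} $[\cals]$ consists of the automorphisms $V$ of $(Y, \nu)$ of the form $Vy=\gamma(y)y$ with $\gamma \colon Y\to G\times H$.
We regard $G$ as a subgroup of $[\cals]$, acting on the factor $X$.

The metric $d(V, W)=\nu(\{ \, y\mid Vy\neq Wy\, \})$ on $[\cals]$ is bi-invariant, and therefore
\begin{equation}\label{eq-comm}
d(VWg, gVW)\leq d(Vg, gV)+d(Wg, gW)\quad \textrm{for}\ V, W\in [\cals]\ \textrm{and}\ g\in G.
\end{equation}
It is also complete.
Indeed, if $\sum_n d(V_n, V_{n+1})<\infty$, then by the Borel-Cantelli lemma, $V_ny$ and $V_n^{-1}y$ are eventually constant for a.e.\ $y$, and the two limit maps are mutually inverse.

For $y=(x, t)\in Y$ and $j\in \N$, let $y_j$ be the $j$-th coordinate of $t$.
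For $V\in [\cals]$ and $J\subset \N$, put
\[\Delta_J(V)=\nu(\{ \, y\in Y\mid (Vy)_j\neq y_j\ \textrm{for some}\ j\in J\, \}).\]
We abbreviate this to $\Delta_i(V)$ when $J=\{ i\}$, and to $\Delta_{>N}(V)$ when $J=\{ \, j\mid j>N\, \}$.
Since $V$ changes only finitely many of the coordinates $y_j$ of each point $y$, we have
\begin{equation}\label{eq-tail}
\Delta_{>N}(V)\to 0\quad \textrm{as}\ N\to \infty.
\end{equation}

\subsection{Weak stability sequences}

The first lemma is the easy and well-known half of Theorem \ref{thm-crit}, in the form needed in Section \ref{sec-quot}.

\begin{lem}\label{lem-easy}
Every stable group $G$ has a p.m.p.\ action $G\act (Y, \nu)$ with a weak stability sequence $(U_n, A_n)_n$ such that
\begin{equation}\label{eq-inv}
U_n(U_n^0y)=U_n(y)^{-1}\quad \textrm{and}\quad \chi_{A_n}(U_n^0y)\neq \chi_{A_n}(y)\quad \textrm{for all}\ n\ \textrm{and}\ y.
\end{equation}
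\end{lem}

\begin{proof}
Choose $G\act (X, \mu)$ as in Subsection \ref{subsec-not} with $\calr \cong \cals$.
The isomorphism carries it to a free action $\alpha \colon G\to [\cals]$ on $Y$ whose orbit equivalence relation is $\cals$.
Put $S_n(x, t)=(x, t+e_n)$ and $A_n=\{ \, y\mid y_n=1\, \}$, and define $U_n\colon Y\to G$ by $S_ny=\alpha(U_n(y))y$.
Since $\alpha$ is free and $S_n$ is an involution exchanging $A_n$ with its complement, (\ref{eq-inv}) and (c) hold for $\alpha$.

Fix $g\in G$.
Applying (\ref{eq-tail}) to $V=\alpha(g)$ gives (b).
Write $Vy=\gamma(y)y$ with $\gamma \colon Y\to G\times H$.
Outside a set of arbitrarily small measure, $\gamma$ agrees with a function of $x$ and finitely many $y_j$.
Hence $\gamma(S_ny)=\gamma(y)$, and so $VS_ny=S_nVy$, for most $y$.
As $\alpha$ is free, this is (a).
\end{proof}

\begin{lem}\label{lem-erg}
If some p.m.p.\ action of $G$ admits a weak stability sequence, then so does some free ergodic p.m.p.\ action of $G$.
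\end{lem}

\begin{proof}
Pulling the sequence back to the diagonal product with the Bernoulli shift on $[0, 1]^G$, we may assume that the action $G\act (X, \mu)$ is free.
We now pass to an ergodic component, as in \cite[Subsection 3.3]{kida}.
Choose a subsequence along which the measures in (c) are bounded away from $0$ and, for every $g$, those in (a) and (b) are summable.
Let $\mu =\int \mu_\omega \, d\omega$ be the ergodic decomposition.
For a.e.\ $\omega$, the action on $(X, \mu_\omega)$ is free, each $U_n^0$ is an automorphism of $(X, \mu_\omega)$, and the same series converge for $\mu_\omega$, so that (a) and (b) hold.
By dominated convergence, (c) holds for a set of $\omega$ of positive measure.
\end{proof}

\subsection{Stability of groups}

In this subsection, $G\act (X, \mu)$ is a free ergodic p.m.p.\ action with a weak stability sequence $(U_n, A_n)_n$, and the notation of Subsection \ref{subsec-not} is in force.
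Put
\[T_n=U_n^0\quad \textrm{and}\quad E_n=\{ \, x\in X\mid \chi_{A_n}(T_nx)\neq \chi_{A_n}(x)\, \}.\]
By (c), we may assume that $\mu(E_n)\to p>0$.
For every $g\in G$, we have
\begin{equation}\label{eq-most}
T_ngx=gT_nx,\quad \chi_{A_n}(gx)=\chi_{A_n}(x),\quad \chi_{E_n}(gx)=\chi_{E_n}(x)\quad \textrm{for most}\ x.
\end{equation}
The first two equations come from (a) and (b).
They imply the third, because $T_n$ preserves $\mu$ and so $\chi_{A_n}(T_ngx)=\chi_{A_n}(gT_nx)=\chi_{A_n}(T_nx)$ for most $x$.
Any weak cluster point of $(\chi_{E_n})_n$ in $L^2(X, \mu)$ is thus $G$-invariant, and hence constant (compare \cite[Lemma 2.3]{js}).
Therefore
\begin{equation}\label{eq-weak}
\chi_{E_n}\to p\quad \textrm{weakly in}\ L^2(X, \mu).
\end{equation}

The next lemma is the key step.
On $E_n\times K$, we exchange the coordinate $y_i$ with the value $\chi_{A_n}(x)$, which a fixed element of $[\cals]$ rarely changes.
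The formula is the familiar way to swap two bits by three additions modulo $2$.

\begin{lem}\label{lem-swap}
For each $i\in \N$, there is a sequence $(W_n)_n$ in $[\cals]$ such that for all $g\in G$ and $V\in [\cals]$,
\begin{enumerate}
\item $d(W_ng, gW_n)\to 0$;
\item $\Delta_J(W_nVW_n^{-1})=\Delta_J(V)$ whenever $i\notin J$;
\item $\Delta_i(W_nVW_n^{-1})\to (1-p)\Delta_i(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y=(x, t)\in Y$, define
\[P_ny=(x, t+\chi_{A_n}(x)e_i)\quad \textrm{and}\quad Q_ny=\begin{cases} (T_nx, t) & \textrm{if}\ y_i=1,\\ (x, t) & \textrm{if}\ y_i=0.\end{cases}\]
Both maps lie in $[\cals]$, and we put $W_n=P_nQ_nP_n$.
By (\ref{eq-most}), $d(P_ng, gP_n)$ and $d(Q_ng, gQ_n)$ tend to $0$, so (i) follows from (\ref{eq-comm}).
Since $W_n$ preserves $\nu$, we have
\begin{equation}\label{eq-conj}
\Delta_J(W_nVW_n^{-1})=\nu(\{ \, y\mid (W_nVy)_j\neq (W_ny)_j\ \textrm{for some}\ j\in J\, \}).
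\end{equation}
This gives (ii), because $(W_ny)_j=y_j$ for all $y$ and all $j\neq i$.

To find $(W_ny)_i$, we compute modulo $2$.
The $i$-th coordinate of $P_ny$ is $s=y_i+\chi_{A_n}(x)$.
Next, $Q_n$ moves $x$ to a point at which $\chi_{A_n}$ equals $\chi_{A_n}(x)+s\chi_{E_n}(x)$, and the last factor $P_n$ adds this value to $s$.
Hence
\begin{equation}\label{eq-bit}
(W_ny)_i=\begin{cases} \chi_{A_n}(x) & \textrm{if}\ x\in E_n,\\ y_i & \textrm{if}\ x\notin E_n.\end{cases}
\end{equation}

Write $Vy=(x', t')$.
There is a countable partition of $Y$, independent of $n$, on each piece of which $x'=gx$ for a single $g\in G$.
By (\ref{eq-most}), we thus have $\chi_{A_n}(x')=\chi_{A_n}(x)$ and $\chi_{E_n}(x')=\chi_{E_n}(x)$ for most $y$.
For such $y$, equation (\ref{eq-bit}) shows that $(W_nVy)_i\neq (W_ny)_i$ if and only if $x\notin E_n$ and $y$ lies in the set $M=\{ \, y\mid (Vy)_i\neq y_i\, \}$.
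By (\ref{eq-conj}) and (\ref{eq-weak}),
\[\Delta_i(W_nVW_n^{-1})=\int_M(1-\chi_{E_n}(x))\, d\nu(x, t)+o(1)\to (1-p)\nu(M),\]
which is (iii).
\end{proof}

\begin{lem}\label{lem-approx}
For any $V\in [\cals]$, any finite set $F\subset G$ and any $\ve >0$, there is $W\in [\cals]$ such that $d(W^{-1}gW, g)<\ve$ for all $g\in F$ and
\[\nu(\{ \, y\in Y\mid Vy\in W^{-1}GWy\, \})>1-\ve.\]
\end{lem}

\begin{proof}
By (\ref{eq-tail}), there is $N\in \N$ with $\Delta_{>N}(V)<\ve /2$.
Put $\lambda =1-p/2$, and choose $k\in \N$ with $N\lambda^k<\ve /2$.
Suppose that $i\leq N$ and that an element of $[\cals]$ satisfies $\Delta_i\leq r$, where $r>0$.
For large $n$, its conjugate by the element $W_n$ of Lemma \ref{lem-swap} satisfies $\Delta_i\leq \lambda r$, while $\Delta_{>N}$ and all $\Delta_j$ with $j\neq i$ are unchanged.
Moreover, $d(W_ng, gW_n)<\ve /(Nk)$ for all $g\in F$ if $n$ is large.

Starting from $V$, perform such a conjugation $k$ times for each $i=1, \ldots, N$.
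The result is $WVW^{-1}$, where $W$ is the product of the $Nk$ elements used.
By (\ref{eq-comm}), $d(W^{-1}gW, g)=d(gW, Wg)<\ve$ for $g\in F$.
We also have
\[\Delta_\N(WVW^{-1})\leq N\lambda^k+\Delta_{>N}(V)<\ve.\]
Two $\cals$-equivalent points with the same $K$-component lie in the same $G$-orbit.
Hence $WVW^{-1}y\in Gy$ on a set of measure greater than $1-\ve$, and it remains to replace $y$ by $Wy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Lemma \ref{lem-easy} gives the ``only if'' part.
For the ``if'' part, Lemma \ref{lem-erg} puts us in the setting of this subsection.
Since $\cals$ is ergodic and $\cals \times \calr_0\cong \cals$, it suffices to find a free action of $G$ on $Y$ whose orbit equivalence relation is $\cals$.

The space $[\cals]^G$ with the product topology is completely metrizable, and $[\cals]$ acts on it by homeomorphisms through conjugation.
Let $\iota \colon G\to [\cals]$ be the inclusion, and let $\cala$ be the closure of the set of conjugates of $\iota$.
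Each $\alpha \in \cala$ is a homomorphism with $d(\alpha(g), {\rm id})=1$ for all $g\neq e$, because these conditions are closed and hold for the conjugates of $\iota$.
In other words, $\alpha$ is a free p.m.p.\ action whose orbits are contained in $\cals$-classes.
For $V\in [\cals]$ and $\ve >0$, put
\[O(V, \ve)=\{ \, \alpha \in \cala \mid \nu(\{ \, y\mid Vy\in \alpha(G)y\, \})>1-\ve \, \}.\]

This set is open in $\cala$.
Indeed, $\alpha$ belongs to it if and only if $\nu(\{ \, y\mid Vy\in \alpha(F)y\, \})>1-\ve$ for some finite $F\subset G$, and this measure changes by at most $\sum_{g\in F}d(\alpha(g), \beta(g))$ when $\alpha$ is replaced by $\beta$.

It is also dense.
By Lemma \ref{lem-approx}, $\iota$ lies in the closure of $O(V, \ve)$ for all $V$ and $\ve$.
Since conjugation by $W\in [\cals]$ maps $O(W^{-1}VW, \ve)$ onto $O(V, \ve)$, the same is true of every conjugate of $\iota$.

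By the Baire category theorem, some $\alpha \in \cala$ belongs to $O(V, 1/m)$ for all $V$ in the countable group $G\times H$ and all $m\in \N$.
Then $\alpha(G)y=(G\times H)y$ for a.e.\ $y$, as required.
\end{proof}


\section{Stable actions of central extensions}\label{sec-ext}

\begin{proof}[Proof of Theorem \ref{thm-main} (i)]
By assumption, $G$ has a unitary representation with an asymptotically invariant sequence $(\xi_n)_n$ of unit vectors and with no non-zero $C$-invariant vector.
Take $c_n\in C$ from Lemma \ref{lem-t} (i), and take $G\act (X, \mu)$ and $(A_n)_n$ from Lemma \ref{lem-gauss}.
Then $\mu(gA_n\sd A_n)\to 0$ for every $g\in G$, whereas $\mu(c_nA_n\sd A_n)\geq 1/3$ for every $n$.
The constant maps $U_n=c_n$ satisfy (a) because $C$ is central.
Thus $(U_n, A_n)_n$ is a weak stability sequence, and Theorem \ref{thm-crit} applies.
\end{proof}


\section{Stable actions of central quotients}\label{sec-quot}

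\begin{proof}[Proof of Theorem \ref{thm-main} (ii)]
By Lemma \ref{lem-easy}, there is a p.m.p.\ action $G\act (Y, \nu)$ with a weak stability sequence $(U_n, A_n)_n$ satisfying (\ref{eq-inv}).
Write $\rho \colon G\to \Gamma$ for the quotient map, and let $\theta \colon (Y, \nu)\to (Z, \zeta)$ be the factor given by the $\sigma$-algebra of $C$-invariant sets.
It carries a p.m.p.\ action of $\Gamma$ with $\theta(gy)=\rho(g)\theta(y)$.
We will construct a weak stability sequence for this action.

Let $G$ act on the countable set $I=\Gamma \times \{ 0, 1\}$ by $g(\gamma, b)=(\rho(g)\gamma \rho(g)^{-1}, b)$, and define
\[f_n\colon Y\to I,\qquad f_n(y)=(\rho(U_n(y)), \chi_{A_n}(y)).\]
By (a) and (b), for every $g\in G$ we have
\begin{equation}\label{eq-f}
f_n(gy)=gf_n(y)\quad \textrm{for most}\ y.
\end{equation}
Let $(\delta_i)_{i\in I}$ be the standard basis of $\ell^2(I)$, which $G$ permutes.
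The group $G$ acts unitarily on $L^2(Y, \ell^2(I))$ by $(\sigma(g)\xi)(y)=g\xi(g^{-1}y)$.
By (\ref{eq-f}), the unit vectors $\xi_n(y)=\delta_{f_n(y)}$ form an asymptotically invariant sequence, so Lemma \ref{lem-t} (ii) gives $\Vert \xi_n-P\xi_n\Vert \to 0$.
As $C$ acts trivially on $I$, we have $P\xi_n=\eta_n\circ \theta$ for some $\eta_n\colon Z\to \ell^2(I)$.

For each $z\in Z$, at most one $i\in I$ satisfies $\Vert \eta_n(z)-\delta_i\Vert <1/2$.
Let $\bar{f}_n(z)$ be this $i$ if it exists, and $(e, 0)$ otherwise.
By Chebyshev's inequality,
\begin{equation}\label{eq-round}
\nu(\{ \, y\mid \bar{f}_n(\theta(y))\neq f_n(y)\, \})\leq 4\Vert \xi_n-P\xi_n\Vert^2\to 0.
\end{equation}
Write $\bar{f}_n=(V_n, \chi_{B_n})$ with $V_n\colon Z\to \Gamma$ and $B_n\subset Z$.
By (\ref{eq-f}) and (\ref{eq-round}), the sequence $(V_n, B_n)_n$ satisfies (a) and (b) for the action of $\Gamma$.

Since $U_n^0$ preserves $\nu$, for most $y$ the equation $\bar{f}_n\circ \theta =f_n$ holds both at $y$ and at $U_n^0y$.
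For such $y$ we have $V_n^0\theta(y)=\theta(U_n^0y)$, and therefore (\ref{eq-inv}) yields
\begin{equation}\label{eq-z}
V_n(V_n^0z)=V_n(z)^{-1}\quad \textrm{and}\quad \chi_{B_n}(V_n^0z)\neq \chi_{B_n}(z)\quad \textrm{for most}\ z\in Z.
\end{equation}
Let $Z_n$ be the set of all $z$ satisfying the first of these two relations.
If $z\in Z_n$, then $V_n^0V_n^0z=z$, and hence $V_n^0z\in Z_n$.
Redefine $V_n$ to be $e$ outside $Z_n$.
Now $V_n^0$ is an involution of $Z$, and it preserves $\zeta$ because it is given piecewise by elements of $\Gamma$.
Since $\zeta(Z_n)\to 1$, the change affects none of (a), (b) and (\ref{eq-z}), and the second relation in (\ref{eq-z}) gives (c).
Thus $(V_n, B_n)_n$ is a weak stability sequence, and $\Gamma$ is stable by Theorem \ref{thm-crit}.
\end{proof}

\begin{rem}
This proof of assertion (ii) uses only that $C$ is normal in $G$.
\end{rem}


\end{document}
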